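# Large-data solutions of the Navier–Stokes–Korteweg equations with constant viscosities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study compressible capillary fluids with constant viscosities in a bounded domain with no-slip boundary. In two dimensions we prove that vacuum is the only possible singularity of the constant-coefficient system. If the capillarity grows like $\rho^{-\beta}$, $\beta>2$, at vacuum, then every initial state of finite energy generates a global solution that is strong for all positive times. In three dimensions we construct global finite-energy weak solutions for constant viscosities and constant capillarity, when the pressure has a cold component. No smallness, symmetry, or relation between the coefficients is assumed.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded, connected, smooth domain. The Dunn–Serrin model [6] is

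$$
\begin{aligned}
&\rho_t+\operatorname{div}(\rho u)=0,\\
&(\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla P(\rho)=Lu+\rho\nabla\big(\kappa(\rho)\Delta\rho+\tfrac12\kappa'(\rho)|\nabla\rho|^2\big),\\
&u=0,\quad \partial_n\rho=0\quad\text{on }\partial\Omega .
\end{aligned}\tag{1.1}
$$

Here $Lu=\mu\Delta u+\nu\nabla\operatorname{div}u$ with arbitrary constants $\mu,\nu>0$. The capillarity $\kappa>0$ and the free energy $W$ are smooth on $(0,\infty)$, and $P=\rho W'-W$. Put

$$
\theta=\int_1^\rho\sqrt{\kappa},\qquad
E=\int_\Omega \tfrac12\rho|u|^2+W(\rho)+\tfrac12|\nabla\theta|^2,\qquad
Q(u,v)=\int_\Omega\mu\nabla u:\nabla v+\nu\operatorname{div}u\operatorname{div}v .
$$

Regular solutions satisfy $E'+Q(u,u)=0$ and conserve the mass $M=\int\rho$. We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm and $\|\cdot\|=\|\cdot\|_2$.

### Previous results

Kotschote [16] proved local strong solvability of (1.1). Saito [20, 21] developed the maximal $L^p$–$L^q$ regularity theory of its linearization. Global strong solutions near equilibrium are due to Danchin–Desjardins [5], Murata–Shibata [18] and others.

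For nondegenerate viscosities, the best results in the energy space are two-dimensional and require small energy. Danchin and Desjardins [5] obtained weak solutions assuming pointwise control of the density. Haspot [12] removed that assumption for special capillarities, including $\rho^{-2}$ and coefficients approximating a constant. He identified concentration of $|\nabla\theta|^2$ as the obstacle for large data. For large data there are generalized solutions [7] and weak solutions of a relaxed model [19].

The existing multidimensional large-data theory of distributional solutions rests on the Bresch–Desjardins entropy, which is unavailable for (1.1). With viscosity proportional to $\rho$, weak solutions on the torus were obtained in [3, 1, 15]. Global strong solutions in two and three dimensions were recently obtained in [14, 11, 13]. Those papers treat domains without boundary, with viscosities proportional to $\rho^\alpha$ satisfying the Bresch–Desjardins relation, and $\kappa\propto\rho^{2\alpha-3}$.

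### Definitions

Initial data have *finite energy* if $\rho_0>0$ a.e., $\theta_0\in H^1$, $\sqrt{\rho_0}u_0\in L^2$ and $W(\rho_0)\in L^1$. Their energy is denoted $E_0$.

A *global weak solution* has $\rho>0$ a.e., $\theta\in L^\infty(0,\infty;H^1)$ and $u\in L^2(0,\infty;H^1_0)$, with $E(t)+\int_0^tQ(u,u)\le E_0$ for a.e. $t$. It solves the continuity equation with datum $\rho_0$ in distributions, and

$$
\begin{aligned}
&\int\rho_0u_0\cdot\varphi(0)+\iint\big(\rho u\cdot\varphi_t+\rho u\otimes u:\nabla\varphi+P\operatorname{div}\varphi\big)-\int_0^\infty Q(u,\varphi)\\
&\quad+\iint\big(\rho\kappa\nabla\rho\cdot\nabla\operatorname{div}\varphi+\tfrac12(\kappa+\rho\kappa')|\nabla\rho|^2\operatorname{div}\varphi+\kappa\nabla\rho\otimes\nabla\rho:\nabla\varphi\big)=0
\end{aligned}\tag{1.2}
$$

for every $\varphi\in C_c^\infty([0,\infty)\times\overline\Omega)$ vanishing on $\partial\Omega$.

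Let $H^2_N=\{g\in H^2:\partial_ng=0\}$ and $\mathcal V=H^2_N\times H_0^1$. For a compact interval $I$ let

$$
\mathbb X(I)=H^1(I;H^1\times L^2)\cap L^2(I;H^3\times H^2)\cap C(I;\mathcal V),
$$

with the sum of the three norms. A solution is *strong* on $I$ if $(\rho,u)\in\mathbb X(I)$ and $\min\rho>0$. Then also $(\theta,u)\in\mathbb X(I)$.

### New results

In two dimensions we assume only that, for some $m$,

$$
\inf W>-\infty,\qquad |P(\rho)|\le C(\rho^m+\rho^{-m}).\tag{P}
$$

This includes $P=\rho^\gamma$ for all $\gamma\ge1$, and nonmonotone two-phase laws.

**Theorem 1.** *Let $d=2$. Assume (P) and*

$$
\kappa(\rho)\asymp 1+\rho^{-\beta}\ \text{ for some }\beta>2,\qquad |\rho\kappa'(\rho)|\le C\kappa(\rho).\tag{K}
$$

*(a) For every $(\rho_0,u_0)\in\mathcal V$ with $\min\rho_0>0$, system (1.1) has a unique global strong solution.*

*(b) For all finite-energy data there is a global weak solution that is strong on every compact subinterval of $(0,\infty)$.*

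*In both cases, for every $t_0>0$,*

$$
\sup_{t\ge t_0}\big(\|\rho^{-1}(t)\|_\infty+\|\rho(t)\|_{H^2}+\|u(t)\|_{H^1}\big)\le C(t_0,M,E_0).\tag{1.3}
$$

Condition (K) allows $\kappa$ to be constant above any prescribed positive density. This gives a result for the unmodified constant-coefficient model.

**Corollary 2.** *Let $d=2$, let $\kappa$ be constant, and assume (P). If a strong solution has finite maximal existence time $T_*$, then $\liminf_{t\uparrow T_*}\min_{\overline\Omega}\rho(t)=0$.*

**Theorem 3.** *Let $d\in\{2,3\}$ and let $\kappa$ be constant. Assume*

$$
P'(\rho)\asymp\rho^{-k-1}\ \text{ as }\rho\to0,\qquad P'(\rho)\asymp\rho^{\gamma-1}\ \text{ as }\rho\to\infty,
$$

*with $k>9$ and $\gamma>1$. Then all finite-energy data admit a global weak solution. For all $T<\infty$ and $r<1/4$ it satisfies $\rho\in L^2(0,T;H^{1+r})$ and $\rho^{-1}\in L^2(0,T;H^1)$.*

To our knowledge, these are the first global existence theorems for strong or distributional solutions of (1.1) with constant viscosities and arbitrary large multidimensional data.

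Both theorems require the free energy to resist vacuum, although only below an arbitrarily small density. We do not settle global existence when $\kappa$ is constant and $P=\rho^\gamma$ down to $\rho=0$. Section 7 shows that bounded-energy families of weak solutions can lose compactness in that case.

### Method

In two dimensions the energy is invariant under the scaling of the leading terms. It bounds $\theta$ in $H^1$, which just fails to bound $\Theta=\sup|\theta|$. We compare the solution with its own state at an earlier time. This gives a reverse Hölder inequality in time with constant $K\sim\Theta^{5/3}$. The inequality improves itself by an exponent of order $1/K$, which yields $\Theta\lesssim\sqrt{K\log K}$. Since $5/3<2$, the estimate closes.

Relative energies for Korteweg fluids appear in [10]. Testing with a density gradient is familiar from [3, 5], and the self-improvement is in the spirit of Gehring's lemma.

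For Theorem 3 we divide an inverse-divergence test function of Lions–Feireisl type [17, 8] by $\rho$. This removes the quadratic part of the capillary stress. Gains of a fractional derivative were used for small data in [12], and cold pressures in [2].

## 2. Preliminaries in two dimensions

In Sections 2–5 we assume $d=2$, (P) and (K). The map $\rho\mapsto\theta$ is then a diffeomorphism from $(0,\infty)$ onto $\mathbb R$. We regard $\rho$ and $a=\rho\sqrt\kappa$ as functions of $\theta$. With $\sigma=2/(\beta-2)$, condition (K) gives

$$
a\asymp1+|\theta|,\qquad |a_\theta|\le C,\qquad \rho_\theta=\rho/a,\qquad \rho\le Ca,\qquad \rho^{-1}\le Ca^\sigma. \tag{2.1}
$$

The system becomes

$$
\theta_t+u\cdot\nabla\theta+a\operatorname{div}u=0,\qquad
\rho(u_t+u\cdot\nabla u)+\nabla P=Lu+\rho\nabla(\sqrt\kappa\,\Delta\theta).\tag{2.2}
$$

Constants $c,C$ depend only on $\Omega$, the constitutive laws, and upper bounds for $E_0$, $M$ and $1/M$.

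Every strong solution satisfies

$$
\|\theta\|_{H^1}+\|\sqrt\rho\,u\|+\|P(\rho)\|\le C.\tag{2.3}
$$

Indeed, $\kappa\ge c$, so the energy and mass bound $\rho$ in $H^1$. Hence the set $\{\rho\ge M/(2|\Omega|)\}$ has measure at least $c$. Poincaré's inequality then bounds $\theta_-$ in $L^2$, while $\theta_+\le C\rho$. The pressure grows polynomially in $\theta$, so it is bounded in $L^2$.

We use Ladyzhenskaya's inequality $\|g\|_4^2\le C\|g\|\|g\|_{H^1}$ throughout. Together with Neumann elliptic regularity it gives

$$
\|\nabla\theta\|_{H^1}+\|\nabla\theta\|_4^2\le C\|\Delta\theta\|.\tag{2.4}
$$

The first lemma removes the tangential trace of a gradient without changing its divergence.

**Lemma 2.1.** *There is a linear operator $\mathcal T$, bounded on $H^j(\Omega)$ for $j=0,1,2$, such that $\mathcal T1=0$ and*

$$
\|\mathcal Tg\|_{H^1}+\|\mathcal Tg\|_\infty\le C\|\nabla g\|.
$$

*For $g\in H^2_N$ one has $\mathcal Tg=0$ and $\nabla^\perp\mathcal Tg=\nabla g$ on $\partial\Omega$.*

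*Proof.* In a collar of each boundary component use arclength $x$ and distance $y$ to the boundary. Expand $g=\sum_\xi\hat g(\xi,y)e^{i\xi x}$ in Fourier series and set

$$
\mathcal Tg=\pm\chi(y)\sum_\xi i\xi y\,e^{-|\xi|y}\,\hat g(\xi,y)e^{i\xi x}.
$$

Here $\chi$ is a cutoff supported in the collar and equal to one near $y=0$. Sum over the boundary components, using disjoint collars.

Since $|\partial_y^j(\xi ye^{-|\xi|y})|\le C|\xi|^j$, Parseval's identity gives the $H^j$ bounds. Cauchy–Schwarz and the trace theorem give

$$
|\mathcal Tg(x,y)|^2\le\sum_\xi|\xi||\hat g(\xi,y)|^2\ \sum_\xi|\xi|y^2e^{-2|\xi|y}\le C\|g\|_{H^1}^2 .
$$

As $\mathcal T1=0$, we may replace $\|g\|_{H^1}$ by $\|\nabla g\|$. At $y=0$ we have $\mathcal Tg=0$ and $\partial_y\mathcal Tg=\pm\partial_xg$. Choose the sign so that $\nabla^\perp\mathcal Tg$ is the tangential gradient of $g$. ∎

**Lemma 2.2.** *For $0<\delta\le1$ put $\omega=a/(\rho+\delta)$. If $\theta\in H^2_N$ satisfies the bound in (2.3), then*

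$$
\omega\ge c,\qquad \big\|\sqrt\omega\,|\nabla\theta|^2\big\|\le C_*\|\sqrt\omega\,\Delta\theta\|,
$$

*with $c$ and $C_*$ independent of $\delta$.*

*Proof.* By (2.1), $c\le\omega\le\sqrt\kappa$ and $|\omega_\theta|\le C\omega/a$, uniformly in $\delta$. Write

$$
D_1=\|\sqrt\omega|\nabla\theta|^2\|,\qquad D_2=\|\sqrt\omega\Delta\theta\|,\qquad D_3=\|a^{-1}\sqrt\omega|\nabla\theta|^2\|.
$$

Let $\Psi=\Psi(\theta)$ with $\Psi_\theta=\sqrt\omega$. Then $\Psi\in H^2_N$ and $|\nabla^2\Psi-\sqrt\omega\nabla^2\theta|\le Ca^{-1}\sqrt\omega|\nabla\theta|^2$. Elliptic regularity gives

$$
\|\nabla\Psi\|_{H^1}+\|\sqrt\omega\nabla^2\theta\|\le C(D_2+D_3).
$$

Apply the embedding $W^{1,1}\subset L^2$ to $\nabla\Psi\cdot\nabla\theta$, whose gradient is $(\nabla^2\Psi+\sqrt\omega\nabla^2\theta)\nabla\theta$. Since $\|\nabla\theta\|\le C$, we get $D_1\le C_1(D_2+D_3)$.

On $\{a<2C_1\}$ the density lies in a fixed compact subset of $(0,\infty)$, so $\omega\le C$ there. Hence, by (2.4),

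$$
D_3\le \frac{D_1}{2C_1}+C\|\nabla\theta\|_4^2\le\frac{D_1}{2C_1}+CD_2 .
$$

Absorbing $D_1$ proves the lemma. ∎

Define

$$
\zeta=\frac{\rho}{\rho+\delta},\qquad \ell=\frac{1-\zeta}{a}.
$$

Then $\zeta_\theta=\zeta\ell$ and $\sqrt\kappa\,\zeta=\omega$. Since $a\ge c$ and $a\to\infty$ as $\rho\to0$, we have $\sup\ell\to0$ as $\delta\to0$. **Fix $\delta$ so that $\sup\ell\le1/(4C_*)$.** The functions $\zeta$, $\ell$ and $(\rho+\delta)^{-1}$ are bounded and Lipschitz in $\theta$, and $\zeta\le C\sqrt\rho$.

## 3. A reverse Hölder inequality in time

**Proposition 3.1.** *There are constants $\Theta_0,C_0\ge2$ with the following property. Let a solution be strong on $I$, and let $\Theta\ge\Theta_0$ satisfy $|\theta|\le\Theta$ on $I\times\Omega$. Put*

$$
\lambda=\Theta^{2/3},\qquad K=C_0\Theta^{5/3},\qquad f=1+\|\nabla u\|+\lambda^{-1}\|\Delta\theta\|.
$$

*Then $\|\theta_t\|\le C\Theta f$, and for $s<t$ in $I$,*

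$$
\int_s^tf^2\le Kf(s)\Big(\int_s^tf+(t-s)f(s)\Big),\tag{3.1}
$$

$$
\int_s^tf^2\le CK^2\qquad\text{if }t-s\le1.\tag{3.2}
$$

*Proof.* Let $(\bar\theta,\bar u)$ be the time-independent pair $(\theta(s),u(s))$, or the pair $(0,0)$. Set

$$
\bar f=1+\|\nabla\bar u\|+\lambda^{-1}\|\Delta\bar\theta\|,\qquad F=f+\bar f,\qquad U=u-\bar u,\qquad \psi=\theta-\bar\theta .
$$

All constants below are independent of $\Theta$.

**Step 1: products.** Suppose $\|g\|\le C$ and $\|g\|_{H^1}\le C\lambda F$. We claim that

$$
\big\|(|u|+|\bar u|)\,|g|\big\|\le C\Theta^{1/6}F.\tag{3.3}
$$

For $v\in\{u,\bar u\}$, (2.1) and (2.3) give $\|v\|\le C\Theta^{\sigma/2}$. Take $\alpha=1/(3\sigma+4)$. The Hölder and Gagliardo–Nirenberg inequalities give

$$
\||v||g|\|\le\|v\|_{2/\alpha}\|g\|_{2/(1-\alpha)}
\le C\|v\|^\alpha\|v\|_{H^1}^{1-\alpha}\|g\|^{1-\alpha}\|g\|_{H^1}^\alpha
\le C\Theta^{\alpha(\sigma/2+2/3)}F.
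$$

This is (3.3).

By (2.4), the claim applies to $g=\nabla\theta$ and $g=\nabla\bar\theta$. The first equation of (2.2) therefore gives

$$
\|\theta_t\|\le C\Theta F.\tag{3.4}
$$

With the zero comparison pair, this is the asserted bound on $\theta_t$. Also $|\nabla(\sqrt\rho u)|\le C\Theta^{1/2}(|\nabla u|+|u||\nabla\theta|)$, so $\|\sqrt\rho u\|_{H^1}\le C\lambda F$. Thus (3.3) applies to $g=\sqrt\rho u$ as well.

**Step 2: relative energy.** Let $\mathcal E=\frac12\int(\rho|U|^2+|\nabla\psi|^2)$. Test the momentum equation with $U$. The capillary term is

$$
-\int\Delta\theta\,(a\operatorname{div}U+U\cdot\nabla\theta)=\int\Delta\theta\,(\theta_t+a\operatorname{div}\bar u+\bar u\cdot\nabla\theta).
$$

Since $\frac12\frac d{dt}\|\nabla\psi\|^2=-\int\Delta\psi\,\theta_t$, we obtain

$$
\begin{aligned}
\mathcal E'+Q(u,u)={}&Q(u,\bar u)+\int P\operatorname{div}U-\int\rho(u\cdot\nabla\bar u)\cdot U\\
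&+\int\Delta\bar\theta\,\theta_t+\int a\,\Delta\theta\operatorname{div}\bar u+\int\Delta\theta\,\bar u\cdot\nabla\theta .
\end{aligned}
$$

The first two terms on the right are at most $C\bar fF$. The third is at most $C\Theta^{2/3}\bar fF$, by (3.3) with $g=\sqrt\rho u$. The fourth and fifth are at most $C\lambda\Theta\bar fF$. The last equals

$$
\int\tfrac12|\nabla\theta|^2\operatorname{div}\bar u-\nabla\theta\otimes\nabla\theta:\nabla\bar u,
$$

which is at most $C\lambda\bar fF$ by (2.4). Hence

$$
\mathcal E'+\mu\|\nabla u\|^2\le C\Theta^{5/3}\bar fF.\tag{3.5}
$$

**Step 3: dissipation for the density.** Define

$$
w=\zeta\nabla\psi-\nabla^\perp(\zeta\,\mathcal T\psi)=\zeta z,\qquad
z=\nabla\psi-\nabla^\perp\mathcal T\psi-\ell\,(\mathcal T\psi)\nabla^\perp\theta .
$$

Lemma 2.1 and Ladyzhenskaya's inequality show that

$$
z\in H_0^1,\qquad \|z\|\le C\|\nabla\psi\|\le C,\qquad \|z\|_{H^1}\le C\lambda F .
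$$

Both $w$ and $w/\rho=z/(\rho+\delta)$ are products of $z$ with a bounded Lipschitz function of $\theta$. Since $\|z\|_4\|\nabla\theta\|_4\le C\lambda F$, it follows that

$$
\|w\|+\|w/\sqrt\rho\|\le C\|\nabla\psi\|,\qquad \|w\|_{H^1}+\|w/\rho\|_{H^1}\le C\lambda F.\tag{3.6}
$$

Put $Y=\int U\cdot w$. Then $|Y|\le C\mathcal E$. For a strong solution, $U$ and $w$ belong to $H^1(I;L^2)$, so $Y$ is absolutely continuous. Testing the momentum equation with $w/\rho$ gives

$$
Y'+\int\sqrt\kappa\,\Delta\theta\operatorname{div}w=\int U\cdot w_t-\int(u\cdot\nabla u)\cdot w+\int P\operatorname{div}\frac w\rho-Q\Big(u,\frac w\rho\Big).\tag{3.7}
$$

By (3.6), and by (3.3) with $g=w$, the last three terms are at most $C\lambda F^2$. Next,

$$
w_t=\zeta\nabla\theta_t+\zeta\ell\,\theta_t\nabla\psi-\nabla^\perp\big(\zeta\ell\,\theta_t\mathcal T\psi+\zeta\,\mathcal T\theta_t\big).
$$

Integrate the first and third terms by parts against $U\in H^1_0$. Using $\|\mathcal T\psi\|_\infty\le C$ and $\|\mathcal T\theta_t\|\le C\|\theta_t\|$, and then (3.3) and (3.4), we get

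$$
\Big|\int U\cdot w_t\Big|\le C\|\theta_t\|\Big(\|\nabla U\|+\big\||U|(|\nabla\theta|+|\nabla\bar\theta|)\big\|\Big)\le C\Theta^{7/6}F^2 .
$$

On the left of (3.7), we have $\sqrt\kappa\operatorname{div}w=\omega(\Delta\psi+\ell\,\nabla\theta\cdot\nabla\psi)$. Moreover,

$$
|\nabla\theta\cdot\nabla\psi|\le2(|\nabla\theta|^2+|\nabla\bar\theta|^2),\qquad c\le\omega\le C\Theta .
$$

Let $D=\|\sqrt\omega\Delta\theta\|$. Lemma 2.2, the choice of $\delta$, and (2.4) for $\bar\theta$ yield

$$
\int\sqrt\kappa\,\Delta\theta\operatorname{div}w\ge\tfrac12D^2-C\Theta^{1/2}D\|\Delta\bar\theta\|\ge c\|\Delta\theta\|^2-C\Theta\lambda^2\bar f^2 .
$$

Dividing (3.7) by $\lambda^2=\Theta^{4/3}$, we obtain

$$
\lambda^{-2}Y'+c\lambda^{-2}\|\Delta\theta\|^2\le C\Theta^{-1/6}F^2+C\Theta\bar f^2.\tag{3.8}
$$

**Step 4: conclusion.** Add (3.5) and (3.8), and use $\bar f\ge1$. If $\Theta_0$ is large, the term $C\Theta^{-1/6}f^2$ is absorbed, and $\widetilde{\mathcal E}=\mathcal E+\lambda^{-2}Y$ satisfies

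$$
0\le\widetilde{\mathcal E}\le2\mathcal E,\qquad \widetilde{\mathcal E}'+cf^2\le C\Theta^{5/3}\bar f(f+\bar f).
$$

Integrate over $[s,t]$. For the pair $(\theta(s),u(s))$ we have $\widetilde{\mathcal E}(s)=0$, which gives (3.1). For the zero pair we have $\widetilde{\mathcal E}(s)\le C$ and $\bar f=1$. Young's inequality then gives (3.2). ∎

## 4. Pointwise control of the density

**Lemma 4.1.** *In Proposition 3.1 take $I=[t-\tau_0,t]$, where $0<\tau_0\le1$, and put $\epsilon=1/(6K)$. For each integer $j\ge0$ there is a function $\theta^{(j)}$ with*

$$
\|\theta^{(j)}\|_{H^1}\le C,\qquad \|\theta^{(j)}\|_{H^2}\le CK^22^j\tau_0^{-1/2},\qquad \|\theta(t)-\theta^{(j)}\|_\infty\le CK^{5/2}2^{-j\epsilon}.\tag{4.1}
$$

*Consequently,*

$$
\|\theta(t)\|_\infty\le\tfrac14\Theta+C/\tau_0.\tag{4.2}
$$

*Proof.* Set $\phi(\tau)=f(t-\tau)$, $H(\tau)=\int_0^\tau\phi$ and $G(\tau)=\int_0^\tau\phi^2$. Inequality (3.1) reads

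$$
G\le K(\phi H+\tau\phi^2).
$$

The quantity $S=\int_0^{\tau_0}\phi^2\tau^{-\epsilon}\,d\tau$ is finite because $\phi$ is continuous. Hardy's inequality gives $\int_0^{\tau_0}(H/\tau)^2\tau^{-\epsilon}\,d\tau\le4S$. Multiply the displayed inequality by $\tau^{-1-\epsilon}$ and integrate:

$$
\epsilon^{-1}\big(S-\tau_0^{-\epsilon}G(\tau_0)\big)\le3KS .
$$

Thus $S\le2\tau_0^{-\epsilon}G(\tau_0)$. By (3.2),

$$
G(\tau)\le\tau^\epsilon S\le CK^2(\tau/\tau_0)^\epsilon .
$$

Let $\tau_j=4^{-j}\tau_0$, and let $\theta^{(j)}$ be the time average of $\theta$ over $[t-\tau_j,t]$. It is bounded in $H^1$ by (2.3). Since $\|\theta\|_{H^2}\le C\lambda f$ and $\|\theta_t\|\le C\Theta f$, Cauchy–Schwarz gives

$$
\|\theta^{(j)}\|_{H^2}\le C\lambda K\tau_j^{-1/2}2^{-j\epsilon},\qquad
\|\theta^{(j)}-\theta(t)\|\le C\Theta K\tau_j^{1/2}2^{-j\epsilon}.
$$

Agmon's inequality $\|g\|_\infty^2\le C\|g\|\|g\|_{H^2}$ and the bound $\lambda\Theta\le K$ give

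$$
\|\theta^{(j+1)}-\theta^{(j)}\|_\infty\le CK^{3/2}2^{-j\epsilon}.
$$

Summing the geometric series proves (4.1).

Choose $j=\lceil15K\log_2K\rceil$, so that $\|\theta(t)-\theta^{(j)}\|_\infty\le C$. Apply the Brezis–Gallouët inequality [4],

$$
\|g\|_\infty\le C(1+\|g\|_{H^1})\log^{1/2}(e+\|g\|_{H^2}),
$$

to $g=\theta^{(j)}$. It gives

$$
\|\theta(t)\|_\infty\le C\big(K\log K+\log(1/\tau_0)\big)^{1/2}.
$$

Since $(K\log K)^{1/2}\le C\Theta^{5/6}\log^{1/2}\Theta$, this implies (4.2). ∎

**Proposition 4.2.** *Let a solution be strong on $[0,T]$, and let $t_0>0$. On $[t_0,T]\times\overline\Omega$, the function $\theta$ has a bound and a modulus of continuity depending only on $t_0$ and the quantities listed after (2.2). With the same dependence,*

$$
\int_I\|(\theta,u)\|_{\mathcal V}^2\le C(t_0)\qquad\text{for all intervals } I\subset[t_0,T]\text{ with }|I|\le1.\tag{4.3}
$$

*Proof.* Let $N=\sup_{0\le t\le T}\min(t,1)\|\theta(t)\|_\infty$, which is finite. For $t\in(0,T]$ take $\tau_0=\frac12\min(t,1)$ and $\Theta=\Theta_0+N/\tau_0$. Then $|\theta|\le\Theta$ on $[t-\tau_0,t]$. Multiplying (4.2) by $2\tau_0$ and taking the supremum gives $N\le N/2+C$. Hence $N\le C$.

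For times at least $t_0/2$ we may now fix $\Theta=C(t_0)$. Then (3.2) gives (4.3). By (4.1) and the embedding $H^2\subset C^{1/2}$,

$$
|\theta(t,x)-\theta(t,x')|\le C(t_0)\big(2^{-j\epsilon}+2^j|x-x'|^{1/2}\big)\qquad(t\ge t_0,\ j\ge0).
$$

This is a uniform modulus of continuity in space. Also $\|\theta(t)-\theta(t')\|\le C(t_0)|t-t'|^{1/2}$ for $|t-t'|\le1$. Averaging over small balls gives a uniform modulus in time. ∎

## 5. Proofs of Theorem 1 and Corollary 2

For a given function $\eta$, consider the linear system

$$
\theta_t+a(\eta)\operatorname{div}u=g,\qquad \rho(\eta)u_t-Lu-a(\eta)\nabla\Delta\theta=h,\tag{5.1}
$$

with $u=0$ and $\partial_n\theta=0$ on $\partial\Omega$. Let $I=[s,t]$ have length at most one.

We use the constant-coefficient case $p=q=2$ of Saito's maximal regularity theorem [21], which is built on [20]. It states that for constant $\eta$, initial values in $\mathcal V$ and $(g,h)\in L^2(I;H^1\times L^2)$, problem (5.1) has a unique solution in $\mathbb X(I)$, and

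$$
\|(\theta,u)\|_{\mathbb X(I)}\le C\big(\|(\theta,u)(s)\|_{\mathcal V}+\|(g,h)\|_{L^2(I;H^1\times L^2)}\big).\tag{5.2}
$$

Extending $(g,h)$ by zero shows that $C$ is independent of $I$. Perturbation and compactness show that it is uniform for $\eta$ in bounded sets.

**Lemma 5.1.** *The same statement holds if $\eta\in C(I\times\overline\Omega)$ and $\nabla\eta\in L^4(I\times\Omega)$. The dependence of $C$ on $\eta$ is only through $\sup|\eta|$, $\|\nabla\eta\|_{L^4(I\times\Omega)}$ and the modulus of continuity of $\eta$.*

*Proof.* Take a finite smooth partition of unity $(\chi_i)$ with $\partial_n\chi_i=0$. Such partitions are obtained from collar coordinates. Choose the supports so small that $\eta$ oscillates by at most $\varepsilon$ on $I'\times\operatorname{supp}\chi_i$, for every sufficiently short interval $I'\subset I$.

The pair $\chi_i(\theta,u)$ solves (5.1) with frozen coefficients and right side $\chi_i(g,h)$ plus an error. Ladyzhenskaya's inequality gives $\|u\|_{L^4(I';W^{1,4})}\le C\|(\theta,u)\|_{\mathbb X(I')}$. Hence the norm of the error in $L^2(I';H^1\times L^2)$ is at most

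$$
C\varepsilon\|\chi_i(\theta,u)\|_{\mathbb X(I')}+C_\chi\big(|I'|^{1/2}+\|\nabla\eta\|_{L^4(I'\times\Omega)}\big)\|(\theta,u)\|_{\mathbb X(I')}.
$$

Fix $\varepsilon$ so that the first term is absorbed in (5.2), and sum over $i$. Divide $I$ into a controlled number of intervals $I'$ on which the second term is absorbed too. Iteration gives (5.2) on $I$. Existence follows by the method of continuity along $\varsigma\eta$, $0\le\varsigma\le1$. ∎

System (2.2) is (5.1) with $\eta=\theta$ and

$$
g=-u\cdot\nabla\theta,\qquad h=(a_\theta-1)\Delta\theta\,\nabla\theta-\rho u\cdot\nabla u-\nabla P.\tag{5.3}
$$

**Local existence and uniqueness.** Use Lemma 5.1 with $\eta=\theta_0$, moving the differences of coefficients to the right side. On a ball of $\mathbb X([0,\tau])$ with prescribed initial value, interpolation gives

$$
\|\theta-\theta_0\|_{L^\infty W^{1,4}}+\|(\theta,u)\|_{L^2(W^{2,4}\times W^{1,4})}\le C\tau^{1/4}.
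$$

The corresponding bound holds for differences of two elements of the ball, with an additional factor equal to their distance in $\mathbb X$. Thus the right side has norm and Lipschitz constant $O(\tau^{1/4})$ in $L^2(H^1\times L^2)$. The contraction principle gives a unique strong solution, for a time depending only on $\|(\theta_0,u_0)\|_{\mathcal V}$.

**Proof of Theorem 1(a).** Let the solution be strong on $[0,T]$, and fix $t_0\in(0,1]$. Constants may now depend on $t_0$, but not on $T$. By Proposition 4.2 and (2.4), Lemma 5.1 applies with $\eta=\theta$, uniformly on subintervals of $[t_0,T]$ of length at most one.

Put

$$
y=1+\|(\theta,u)\|^2_{\mathcal V},\qquad Z=\|(\theta,u)\|_{H^3\times H^2},\qquad V=(u,\nabla\theta).
$$

Since $\|V\|\le C$, the terms (5.3) satisfy

$$
\|g\|_{H^1}^2+\|h\|^2\le C\big(1+\|V\|_4^2\|V\|_{W^{1,4}}^2\big)\le C(1+yZ).
$$

Estimate (5.2) and Young's inequality give

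$$
y(t)+\|(\theta,u)\|_{\mathbb X([s,t])}^2\le Cy(s)+C\int_s^ty^2\qquad(t_0\le s\le t\le s+1).
$$

By (4.3), $\int_s^ty\le C$, so Gronwall's lemma gives $y(t)\le Cy(s)$. For $t\ge2t_0$, (4.3) also provides $s\in[t-t_0,t]$ with $y(s)\le C$. Hence $y\le C$ on $[2t_0,T]$.

Since $t_0$ is arbitrary, the local solution continues for all time and satisfies (1.3). Its norm in $\mathbb X(I)$, for every compact interval $I\subset(0,\infty)$, is bounded in terms of $I$, the mass and the energy. ∎

**Proof of Theorem 1(b).** Choose $\theta_0^n\in H_N^2$ converging to $\theta_0$ in $H^1$. Choose $z_n\in C_c^\infty$ converging to $\sqrt{\rho_0}u_0$ in $L^2$, and put $u_0^n=z_n/\sqrt{\rho_0^n}$. Because $(W/\rho)'=P/\rho^2$, both $W$ and $\rho$ grow polynomially in $\theta$. The masses and energies therefore converge.

The solutions from part (a) are bounded in $\mathbb X(I)$ for every compact interval $I\subset(0,\infty)$. By the Aubin–Lions lemma, a subsequence of $(\theta^n,u^n)$ converges in $C(I;W^{1,4}\times L^4)$ for each such $I$. The limit is strong for positive times and satisfies (1.3) and the energy inequality.

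The viscous term in (1.2) passes to the limit by weak convergence in $L^2(0,\infty;H_0^1)$. All other spatial integrals in (1.2) and in the continuity equation converge for each $t>0$. By (2.1) and (2.3) they are bounded uniformly in $n$ and $t$. Dominated convergence gives the weak formulation with the prescribed data. ∎

**Proof of Corollary 2.** Suppose that $\rho\ge2\rho_*>0$ on $[0,T_*)\times\Omega$. Choose $\widetilde\kappa$ satisfying (K) and equal to $\kappa$ on $[\rho_*,\infty)$. By uniqueness, the solution coincides with the global solution for $\widetilde\kappa$. The density of the latter stays above $\rho_*$ slightly beyond $T_*$, so it extends the original solution. This contradicts maximality. ∎

## 6. Proof of Theorem 3

The value of the constant $\kappa$ plays no role, so we write $\kappa=1$. We use three-dimensional Sobolev exponents, which are also valid for $d=2$. Constants may depend on the data and on a fixed $T<\infty$.

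Since $P'=\rho W''$, the hypotheses give

$$
W''\ge c\rho^{-k-2}-C,\qquad W\ge c(\rho^{-k}+\rho^\gamma)-C,\qquad |P|\le C(\rho^{-k}+\rho^\gamma).\tag{6.1}
$$

Also $-W'\asymp\rho^{-k-1}$ near zero and $W'\asymp\rho^{\gamma-1}$ near infinity.

### 6.1. Approximation

We use a variant of the standard schemes with artificial diffusion and higher-order capillarity; compare [8, 15]. Let $A=-\Delta$ with Neumann conditions. For $0<\varepsilon\le1$ put

$$
J=\rho u-\varepsilon\nabla\rho,\qquad 
\Xi(g)=\int W'(\rho)g+\nabla\rho\cdot\nabla g+\varepsilon^3\nabla A\rho\cdot\nabla g .
$$

We solve $\rho_t+\operatorname{div}J=0$ with $\partial_n\rho=0$, together with

$$
\frac d{dt}\int\rho u\cdot\varphi=\int u\cdot(J\cdot\nabla\varphi)-Q(u,\varphi)+\Xi\big(\operatorname{div}(\rho\varphi)\big),\qquad\varphi\in H^2\cap H_0^1.\tag{6.2}
$$

The data are $\rho_0^\varepsilon=e^{-\varepsilon A}\rho_0$ and $u_0^\varepsilon=\sqrt{\rho_0/\rho_0^\varepsilon}\,u_0$. Let $E_\varepsilon=E+\frac{\varepsilon^3}2\|A\rho\|^2$. We have $\|A\rho_0^\varepsilon\|^2\le C/\varepsilon$, and Jensen's inequality applies to the convex function $W+C\rho^2$. Hence $\limsup_{\varepsilon\to0}E_\varepsilon(0)\le E_0$.

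First restrict $u$ and $\varphi$ to the span of the first $n$ vector-valued Dirichlet eigenfunctions, and project $u_0^\varepsilon$ onto that span. For such $u$, the linear parabolic equation for $\rho$ has a positive solution in $H^1H^1\cap L^2H^3\cap CH_N^2$. This solution depends locally Lipschitz continuously on $u$. A contraction argument solves the coupled problem for a short time.

Testing with $u$ and using $\operatorname{div}(\rho u)=-\rho_t-\varepsilon A\rho$ gives

$$
E_\varepsilon'+Q(u,u)+\varepsilon\int\big(W''|\nabla\rho|^2+|A\rho|^2+\varepsilon^3|\nabla A\rho|^2\big)=0.\tag{6.3}
$$

By (6.1) and Gronwall's lemma, uniformly in $n$ and $\varepsilon$,

$$
\begin{aligned}
&\sup_{[0,T]}\big(\|\sqrt\rho u\|^2+\|\rho\|_{H^1}^2+\|\rho^{-k}+\rho^\gamma\|_1+\varepsilon^3\|A\rho\|^2\big)\le C,\\
&\int_0^T\big(\|\nabla u\|^2+\varepsilon\|\rho^{-4}\nabla\rho\|^2+\varepsilon\|A\rho\|^2+\varepsilon^4\|\nabla A\rho\|^2\big)\le C.
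\end{aligned}\tag{6.4}
$$

For fixed $\varepsilon$, the density is bounded in $H^2\subset C^{1/2}$. If it takes a small value $\rho_*$, then $\rho\le2\rho_*$ on a set of measure at least $c_\varepsilon\rho_*^{2d}$. Since $k>2d$, the bound on $\int\rho^{-k}$ forces $\rho\ge c_\varepsilon'>0$. The Galerkin solutions are therefore global.

Let $n\to\infty$ along a subsequence. Since $\rho_t$ is bounded in $L^2L^2$, the densities converge uniformly, strongly in $L^2H^2$, and weakly in $L^2H^3$. The velocities converge weakly in $L^2H^1_0$.

The momenta are bounded in $L^\infty L^{3/2}$, and (6.2) makes their pairings with each eigenfunction equicontinuous. Since $L^{3/2}$ embeds compactly in $H^{-1}$, the momenta converge in $C([0,T];H^{-1})$. This identifies the weak limit of $\rho u\otimes u$ in $L^2L^{6/5}$.

We obtain a solution of (6.2) satisfying (6.4) and $\rho\ge c'_\varepsilon$. From (6.3) it also satisfies

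$$
E_\varepsilon(t)+\int_0^tQ(u,u)\le E_\varepsilon(0)+C\varepsilon.\tag{6.5}
$$

For fixed $\varepsilon$, the momentum is weakly continuous in $L^2$, and $(\rho u)_t\in L^2(H^2\cap H^1_0)'$. By density, the time-integrated form of (6.2) admits test functions in $L^2(H^2\cap H_0^1)\cap H^1L^2$.

### 6.2. The compactness estimate

**Proposition 6.1.** *For $0<r<1/4$, uniformly in $\varepsilon$,*

$$
\int_0^T\Big(\|\rho\|_{H^{1+r}}^2+\|\nabla\rho^{-1}\|^2+\int_\Omega\big(\rho^{-k-4}+\rho^{\gamma+1/2}\big)\Big)\,dt\le C.\tag{6.6}
$$

*Proof.* Write $\langle g\rangle$ for the mean of $g$. Let $w=\mathcal Bg$ solve the Stokes problem

$$
-\Delta w+\nabla q=0,\qquad \operatorname{div}w=g-\langle g\rangle,\qquad w|_{\partial\Omega}=0.
$$

Integration by parts shows that $\pi=\mathcal B^*u$ is the mean-zero function determined by

$$
-\Delta v-\nabla\pi=u,\qquad \operatorname{div}v=0,\qquad v|_{\partial\Omega}=0.
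$$

The classical Stokes estimates [9, Chapter IV] give, for $1<p<\infty$,

$$
\|\mathcal Bg\|_{W^{1,p}}\le C\|g\|_p,\qquad\|\mathcal Bg\|_{H^2}\le C\|g\|_{H^1},\qquad\|\mathcal B^*u\|_{W^{1,p}}\le C\|u\|_p .
$$

By duality, $\mathcal B$ maps $(H^1)'$ to $L^2$.

Choose

$$
b(\rho)=\rho^{3/2}-\rho^{-3},\qquad g=b(\rho)+A^r\rho,\qquad w=\mathcal Bg,\qquad\varphi=w/\rho .
$$

For fixed $\varepsilon$ we have $g\in L^\infty H^1$ and $g_t\in L^2(H^1)'$. Hence $\varphi$ is admissible. Using $\rho\varphi_t=w_t+\varphi\operatorname{div}J$ and integrating by parts, we obtain

$$
\int_0^T\Xi(g-\langle g\rangle)=\Big[\int u\cdot w\Big]_0^T+\int_0^T\Big(-\int u\cdot w_t+\int(J\cdot\nabla u)\cdot\frac w\rho+Q\big(u,\tfrac w\rho\big)\Big).\tag{6.7}
$$

The operator $A^r$ maps $H^1$ to $H^{1-2r}\subset L^{6/(1+4r)}$. By (6.4), $\rho^{3/2}$ is bounded in $L^4$ and $\rho^{-3}$ in $L^{k/3}$. All three exponents exceed $3$. Thus, uniformly in time and $\varepsilon$,

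$$
\|w\|_\infty+\|\nabla w\|_3\le C.\tag{6.8}
$$

*The left side of (6.7).* The gradient term satisfies

$$
\int\nabla\rho\cdot\nabla g=\int b'(\rho)|\nabla\rho|^2+\|A^{(1+r)/2}\rho\|^2\ge3\|\nabla\rho^{-1}\|^2+c\|\rho\|_{H^{1+r}}^2-C .
$$

Since $\langle g\rangle$ is bounded, the asymptotics of $W'$ give

$$
W'(\rho)\big(b(\rho)-\langle g\rangle\big)\ge c(\rho^{-k-4}+\rho^{\gamma+1/2})-C .
$$

For nondecreasing $\Phi$ one has $\int\Phi(\rho)A^r\rho\ge0$. Indeed, $A^r=c_r\int_0^\infty(1-e^{-\tau A})\tau^{-1-r}\,d\tau$, and the Neumann heat kernel $p_\tau$ gives

$$
\int\Phi(\rho)(1-e^{-\tau A})\rho=\frac12\iint p_\tau(x,y)\big(\Phi(\rho(x))-\Phi(\rho(y))\big)\big(\rho(x)-\rho(y)\big)\ge0 .
$$

Taking $\Phi=W'+C\rho$ yields $\int W'(\rho)A^r\rho\ge-C\|A^{r/2}\rho\|^2\ge-C$.

In the regularizing term, $\int\nabla A\rho\cdot\nabla A^r\rho\ge0$. Also $\|\nabla b(\rho)\|\le C(\|A\rho\|+\|\rho^{-4}\nabla\rho\|)$. By (6.4),

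$$
\varepsilon^3\int_0^T\|\nabla A\rho\|\,\|\nabla b(\rho)\|\le C\varepsilon^{1/2}.
$$

*The right side of (6.7).* The endpoint terms are bounded by (6.8), since $\|u\|_1\le\|\sqrt\rho u\|\,\|\rho^{-1}\|_1^{1/2}$.

Let $\pi=\mathcal B^*u$. Then

$$
\|\pi\|_\infty+\|\nabla\pi\|_6+\|A^r\pi\|_3\le C\|\nabla u\|.
$$

The continuity equation gives $\|\rho_t\|_{3/2}\le C(\|\nabla u\|+\varepsilon\|A\rho\|)$ and

$$
b(\rho)_t=-\operatorname{div}(bu)+(b-\rho b')\operatorname{div}u-\varepsilon b'A\rho .
$$

The functions $b$, $\rho b'$ and $b'$ are bounded in $L^\infty L^2$. Therefore

$$
\Big|\int u\cdot w_t\Big|=\Big|\int\pi\,b(\rho)_t+\int(A^r\pi)\rho_t\Big|\le C\|\nabla u\|\big(\|\nabla u\|+\varepsilon\|A\rho\|\big).
$$

Finally, $|J|/\rho\le|u|+|\nabla\rho|+|\nabla\rho^{-1}|$, and

$$
\|\nabla(w/\rho)\|\le\|\nabla w\|_3\|\rho^{-1}\|_6+\|w\|_\infty\|\nabla\rho^{-1}\| .
$$

So the last two terms in (6.7) are at most $C\|\nabla u\|(1+\|\nabla u\|+\|\nabla\rho^{-1}\|)$. Young's inequality and (6.4) prove (6.6). ∎

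### 6.3. The limit $\varepsilon\to0$

The time derivatives of the densities are bounded in $L^2L^{3/2}$. By (6.6) and the Aubin–Lions lemma, along a subsequence,

$$
\rho^\varepsilon\to\rho\quad\text{in }L^2(0,T;H^1)\cap C([0,T];L^2)\text{ and a.e.},\qquad u^\varepsilon\rightharpoonup u\quad\text{in }L^2(0,T;H_0^1).
$$

In particular, the quadratic capillary terms converge strongly in $L^1$. Fatou's lemma gives $\rho>0$ a.e. By (6.1) and (6.6), the pressures are uniformly integrable, so $P(\rho^\varepsilon)\to P(\rho)$ in $L^1$.

For smooth $\varphi$ vanishing on $\partial\Omega$, the first two terms of $\Xi(\operatorname{div}(\rho\varphi))$ equal

$$
\int P\operatorname{div}\varphi+\rho\nabla\rho\cdot\nabla\operatorname{div}\varphi+\tfrac12|\nabla\rho|^2\operatorname{div}\varphi+\nabla\rho\otimes\nabla\rho:\nabla\varphi .
$$

The third tends to zero in $L^1(0,T)$, because

$$
\varepsilon^3\|\nabla A\rho^\varepsilon\|_{L^2L^2}\|\rho^\varepsilon\|_{L^2H^2}\le C\varepsilon^{1/2}.
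$$

The terms containing $\varepsilon\nabla\rho^\varepsilon$ also tend to zero.

Thus, for fixed smooth $\varphi$, the right side of (6.2) is a bounded sequence in $L^2(0,T)$ plus a sequence tending to zero in $L^1(0,T)$. As in Section 6.1, the momenta converge in $C([0,T];H^{-1})$, which identifies the convective term. We obtain (1.2) and the continuity equation.

The energy inequality follows from (6.5), Fatou's lemma and weak lower semicontinuity. For the kinetic energy we use its convexity in the variables $(\rho,\rho u)$. A diagonal argument in $T$ gives a global solution, and (6.6) gives its stated regularity. ∎

## 7. Loss of compactness without a condition at vacuum

The following periodic example shows why Theorem 3 cannot be extended to $\gamma$-laws by a compactness theorem based only on energy bounds.

Take $\kappa=1$, $P=\rho^2/2$ and $u=0$. Let $\rho\ge0$ depend only on $x_1\in\mathbb R/2\mathbb Z$. Such a density is a stationary distributional solution exactly when

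$$
\Sigma=\tfrac12(\rho^2)''-\tfrac32(\rho')^2-\tfrac12\rho^2
$$

is constant. On a cell $[c-h,c+h]$ define

$$
\rho(x_1)=\frac{\cosh h-\cosh(x_1-c)}{\sinh h}.
$$

Then $0\le\rho\le h$, $|\rho'|\le1$, and direct computation gives $\Sigma=-1/2$. Both $\rho^2$ and its derivative vanish at the endpoints. Cells of different lengths can therefore be joined without producing singular terms in $\Sigma$.

Use one cell on $[0,1]$ and $n$ equal cells on $[1,2]$. This gives stationary solutions $\rho_n$ that are positive a.e. and have uniformly bounded energy. They converge uniformly to a density with $\Sigma=-1/2$ on $(0,1)$ and $\Sigma=0$ on $(1,2)$. The limit is not a solution.
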